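# One induction and one swap: the syntactic complexity of ideal and closed languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski and Ye proved that the maximal syntactic complexity of a right ideal with $n$ quotients is $n^{n-1}$. They also constructed left and two-sided ideals of syntactic complexity $n^{n-1}+n-1$ and $n^{n-2}+(n-2)2^{n-2}+1$. We give one short, self-contained proof of all three results, with the same alphabets. We also prove that the last two values are maximal. The known proofs of maximality are two long case analyses. We replace both by a single rule: swap two values of a map, and subtract one from all values but one.

## 1. The theorem and its earlier proofs

A non-empty language $L\subseteq\Sigma^*$ is a *right*, *left* or *two-sided ideal* if $L=L\Sigma^*$, $L=\Sigma^*L$ or $L=\Sigma^*L\Sigma^*$, respectively. The complements of these ideals, together with $\Sigma^*$, are the *prefix-*, *suffix-* and *factor-closed* languages.

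The *state complexity* of a regular language $L$ is the number of states of its minimal complete deterministic automaton. Its *transition semigroup* consists of the maps that non-empty words induce on these states. This semigroup is isomorphic to the syntactic semigroup, and its size is the *syntactic complexity* $\sigma(L)$.

| Class | $B(n)$ | Number of letters |
|---|---|---|
| right ideals; prefix-closed | $n^{n-1}$ | $1,2,3$ for $n=1,2,3$; $4$ for $n\ge4$ |
| left ideals; suffix-closed | $n^{n-1}+n-1$ | $1,3,4$ for $n=1,2,3$; $5$ for $n\ge4$ |
| two-sided ideals; factor-closed | $n^{n-2}+(n-2)2^{n-2}+1$ | $2,3,5$ for $n=2,3,4$; $6$ for $n\ge5$ |

**Theorem.** *Fix a class in the table. Let $n\ge1$, or $n\ge2$ in the last row.*

**(a)** *Over every alphabet with at least the listed number of letters, the class contains a language of state complexity $n$ with $\sigma(L)=B(n)$.*

**(b)** *Every language of state complexity $n$ in the class has $\sigma(L)\le B(n)$.*

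**(c)** *The transition semigroup attaining $B(n)$ is unique up to renaming states. It requires $4$, $5$ and $6$ letters in the three rows when $n\ge4$, $n\ge 4$ and $n\ge5$, respectively.*

### Earlier work

Part (a), together with the first row of (b), is the main result of Brzozowski and Ye [1]. They conjectured the rest of (b). Brzozowski and Szykuła presented proofs of the conjectures in [2]. Complete proofs of (a)–(c), the simplest I know of, are due to Brzozowski, Szykuła and Ye [3].

For (a), both [1] and [3] quote the theorem that three particular maps generate the full transformation monoid. They then make a further argument for each of the three types of ideal, to obtain the maps that send states to the distinguished states.

For (b), the method of [2, 3] is to inject the transition semigroup into the extremal one. The injection depends on the orbit of the initial state and on the cycles and fixed points of the map. In [2] it has five cases for left ideals, whose images must be shown to be pairwise disjoint. Two-sided ideals need a second analysis with further cases, and uniqueness needs another argument.

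### What is new

The statement and the witness automata are known. The contribution is the proof.

* **Part (a).** One induction (Lemma 1) replaces both the quoted generation theorem and the three arguments built on it. The three witnesses are then verified together.
* **Part (b).** One formula, (3), gives the injection for both left and two-sided ideals and for every $n$. It uses no analysis of orbits or cycles and no computation. Uniqueness follows at once.

The induction in Lemma 1 is the textbook one for full transformation monoids; see [5], which also treats generators of partial transformation monoids. The point here is that it works unchanged with any set of prescribed fixed points. Ordering quotients by inclusion comes from [2, 3, 4], and the plan of injecting into the extremal semigroup comes from [2, 3]. Semigroups of all monotone maps are used for related languages in [6].

We use only basic facts about minimal automata and the fact that adjacent transpositions generate the symmetric group. The side results of [1] on reversal, and its computed values for smaller alphabets, are not treated.

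## 2. The three extremal semigroups

Complementation changes neither the state complexity nor the transition semigroup, and $\Sigma^*$ has $n=\sigma=1$. So it suffices to treat ideals.

Let $Q=\{0,\dots,n-1\}$ and $z=n-1$. Maps act on the right: $qt$ is the image of $q$ under $t$, and $st$ means "first $s$, then $t$". The map $(p\to q)$ sends $p$ to $q$ and fixes every other state. It is the identity if $p=q$. We sometimes write a map $t$ as the list $[0t,1t,\dots]$.

Put
$$
Z=\{z\}\ \text{(right)},\qquad Z=\{0\}\ \text{(left)},\qquad Z=\{0,z\}\ \text{(two-sided)}.
$$
Let $P=Q\setminus Z$ and $m=|P|$. Let $\operatorname{Fix}(Z)$ be the monoid of all $n^m$ maps $Q\to Q$ that fix $Z$ pointwise.

Define a monoid $W$ as follows.

* **Right.** Let $W=\operatorname{Fix}(Z)$.
* **Left.** Order $Q$ by $0\preceq q$ for all $q$, with the states of $P$ pairwise incomparable. Let $W$ consist of all monotone maps. Those outside $\operatorname{Fix}(Z)$ are the $n-1$ non-zero constant maps.
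* **Two-sided.** Order $Q$ by $0\preceq q\preceq z$ for all $q$, with the states of $P$ pairwise incomparable. Let $W$ consist of all monotone maps that fix $z$. Those outside $\operatorname{Fix}(Z)$ send $0$ to some $p\neq0$ and send $P$ arbitrarily into $\{p,z\}$. There are $2^{n-2}$ of them for each $p\in P$, and one for $p=z$.

In each case $|W|=B(n)$.

## 3. The theorem of Brzozowski and Ye

If $m=0$, the witnesses for (a) are $a^*$ over $\{a\}$ (for $n=1$) and $\Sigma^*e\Sigma^*$ over $\Sigma=\{a,e\}$ (two-sided, $n=2$).

Now let $m\ge1$ and write $P=\{i,i+1,\dots,j\}$. Take the following maps as letters:
$$
a=(i,i+1,\dots,j),\qquad b=(i,i+1),\qquad c=(j\to i),\qquad d_y=(p_y\to y)\quad(y\in Z).
$$
Here $a$ is a cycle, $b$ is a transposition, and each $p_y\in P$ is arbitrary. If $m=2$, then $b=a$ and we omit $b$. If $m=1$, then $a$ is the identity and we omit $b$ and $c$.

**Lemma 1.** *These letters generate $\operatorname{Fix}(Z)$ as a semigroup.*

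*Proof.* They all lie in $\operatorname{Fix}(Z)$. Conjugating $b$ by powers of $a$ gives the adjacent transpositions, so we obtain every permutation $\pi$ of $P$. Since $\pi^{-1}(p\to q)\pi=(p\pi\to q\pi)$, we also obtain every $(p\to q)$ with $p\in P$ and $q\in Q$.

Let $t\in\operatorname{Fix}(Z)$ be a non-permutation. It misses some value $r$, and $pt=qt$ for some $p\ne q$. These two states cannot both lie in $Z$, so assume $p\in P$. Change the value of $t$ at $p$ to $r$, and call the result $t'$. Then $t'\in\operatorname{Fix}(Z)$ has a larger image than $t$, and
$$t=(p\to q)\,t'.$$
Downward induction on the size of the image finishes the proof. ∎

**Proof of (a).** In the left and two-sided cases, add a letter $e\in W$ that sends every state to $1$, except that it fixes $z$ in the two-sided case. Take $0$ as the initial state. Let the set $F$ of final states be $\{z\}$. In the left case, any non-empty $F\subseteq P$ will do.

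*The transition semigroup is $W$.* All letters lie in $W$, and Lemma 1 gives $\operatorname{Fix}(Z)$. Let $t\in W\setminus\operatorname{Fix}(Z)$ and $p=0t$. Let $s\in\operatorname{Fix}(Z)$ agree with $t$ except at $0$. The map $e\,(1\to p)$ sends $0$ to $p$ and fixes every value of $t$. Hence
$$t=s\,e\,(1\to p).\tag{1}$$

*The automaton is minimal.* Maps in $W$ send $0$ to every state, so all states are reachable. Let $p\neq q$ be states. If both lie in $Z$, exactly one is final. Otherwise assume $p\in P$, and choose $r$ so that exactly one of $r,q$ is final. Then $(p\to r)$ distinguishes $p$ from $q$.

*Its language $L$ is an ideal.* It is non-empty because $F$ is reachable. In the right and two-sided cases every letter fixes the only final state, so $L\Sigma^*=L$. In the left and two-sided cases, $0\preceq 0u$ gives $0w\preceq 0uw$ for all words $u,w$. Since $F$ is upward closed, $w\in L$ implies $uw\in L$.

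*The alphabet has the listed size.* For the three types we have used $4,5,6$ letters if $m\ge3$; $3,4,5$ letters if $m=2$; and $2,3,4$ letters if $m=1$. This matches the table except for two-sided ideals with $n=3$. There, replace $e$ and $d_2$ by the single letter $g=[1,2,2]\in W$, which suffices because $e=d_0g$ and $d_2=gd_0$. For a larger alphabet, let the extra letters act as $a$. ∎

**Proof of (b) for right ideals.** The states of the minimal automaton are the quotients $w^{-1}L=\{v:wv\in L\}$. For $w\in L$ this quotient is $\Sigma^*$, which every letter fixes. Name it $z$. Then the transition semigroup lies in $\operatorname{Fix}(\{z\})=W$. ∎

This completes the proof of the main result of [1]. The automata of [1] are obtained by taking $p_y=j$, except that $p_z=1$ in the two-sided case.

## 4. The upper bound for left and two-sided ideals

Let $L$ be a left or two-sided ideal with $n$ quotients and transition semigroup $T$. Order the quotients by inclusion.

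* Every $t\in T$ preserves inclusion, since $K\subseteq K'$ implies $w^{-1}K\subseteq w^{-1}K'$.
* The initial state $L$ is least, since $L\subseteq w^{-1}L$ for every $w$.
* In the two-sided case, $\Sigma^*$ is the greatest state, and every $t\in T$ fixes it.

Number the states $0,\dots,n-1$ so that $p\subseteq q$ implies $p\le q$. Here and below, $\le$ is the usual order on integers. Then $L$ has number $0$, and in the two-sided case $\Sigma^*$ has number $z$. Define $Z$, $P$ and $W$ as in Section 2.

For each $x\in P$, choose a state $x^*\supseteq x$ that is inclusion-maximal in $P$. Call a state $x$ *low* if $x\in P$ and $x\ne x^*$. Partition $P$ into *blocks* according to the value of $x^*$. Each block contains its common value $x^*$, which we call its *head*. Every $t\in T$ satisfies
$$xt\le x^*t\qquad\text{for all }x\in P.\tag{2}$$
In words, on each block $t$ attains its maximum at the head.

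We define an injection $\varphi\colon T\to W$. The idea is to record a low value of $0t$ by moving the maximum of its block to that position. Let $t\in T$ and $p=0t$. Since $0$ is least, every value of $t$ contains $p$.

**If $p$ is not low,** put $\varphi(t)=t$. This map lies in $W$. Indeed, if $p=0$ then $t\in\operatorname{Fix}(Z)$. Otherwise the only states containing $p$ are $p$ itself and, in the two-sided case, $z$.

**If $p$ is low,** then all values of $t$ are at least $p\ge1$. So we can define $\varphi(t)=s\in\operatorname{Fix}(Z)\subseteq W$ by
$$
ps=p^*t,\qquad p^*s=(pt)-1,\qquad xs=(xt)-1\quad\text{for }x\in P\setminus\{p,p^*\}.\tag{3}
$$

**Lemma 2.** *The map $\varphi$ is injective.*

*Proof.* Let $s$ be given by (3). By (2), every $x\ne p$ in the block of $p$ has
$$xs\le (p^*t)-1<ps.$$
So on this block $s$ attains its maximum only at $p$, which is not the head. On every other block all values were lowered by one, so the maximum is still attained at the head.

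Thus $s$ violates (2). Hence $s\notin T$, and $s$ differs from all the maps that $\varphi$ leaves unchanged.

Moreover, $s$ determines $p$: it is the position of the maximum in the only block where (2) fails. Then $0t=p$, and (3) gives the values of $t$ on $P$. In the two-sided case we also know that $zt=z$. So $s$ determines $t$. ∎

Therefore $\sigma(L)=|T|\le|W|=B(n)$, which completes the proof of (b). ∎

*Example.* Suppose a left ideal has three quotients $0\subset1\subset2$. The only low state is $1$, and $1^*=2$. The inclusion-preserving maps with $0t=1$ are $[1,1,1]$, $[1,1,2]$ and $[1,2,2]$. Rule (3) sends them to $[0,1,0]$, $[0,2,0]$ and $[0,2,1]$. These are exactly the maps that fix $0$ and do not preserve inclusion.

## 5. The case of equality

We now prove (c). Suppose the transition semigroup $T$ has size $B(n)$.

**Uniqueness.** For right ideals, $T\subseteq W$ gives $T=W$. In the other cases $\varphi$ is onto $W$. No map $\varphi(t)$ sends $0$ to a low state, whereas maps in $W$ send $0$ to every state. So there are no low states, $\varphi$ changes nothing, and $T=W$.

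**Number of letters.** The ranges of $n$ in (c) say that $m\ge3$. Any generating set of $W$ must contain letters of the following kinds, which have different image sizes.

1. *Two permutations.* The permutations in $W$ form the symmetric group on $P$, which is not cyclic. A product is a permutation only if all its factors are.

2. *At least $1+|Z|$ letters of image size $n-1$.* Let $p\in P$ and $q\ne p$, and write $(p\to q)$ as a word. Let $g$ be its first non-permutation letter, and let $\pi$ be the permutation induced by the letters before $g$. Any pair merged by $\pi g$ is merged by $(p\to q)$. So $g$ merges exactly one pair, namely $\{p\pi,q\pi\}$. This pair meets $Z$ in $\{q\}\cap Z$. Taking one $q\in P$, and then each $q\in Z$, gives $1+|Z|$ different letters.

3. *In the left and two-sided cases, a letter outside $\operatorname{Fix}(Z)$.* It is needed because $\operatorname{Fix}(Z)$ is a proper submonoid of $W$. Its image has size at most $|Z|<n-1$.

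The totals are $4$, $5$ and $6$. ∎
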